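\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tc}{\mathring{\mathcal{T}}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ux}{\underline{x}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vp}{\vec{p}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ns}{N_\sharp}
\newcommand{\Nn}{N_\natural}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Additivity of energy and the uniqueness of the vacuum without phase space conditions}
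\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every local relativistic quantum field theory in $s\geq3$ space dimensions, the squared local norm distances of a state from the vacuum, summed over distant regions, are bounded by a multiple of its mean energy. It follows that only one vacuum is accessible with finite energy, and that every normal state relaxes to it under large translations in any direction. Dybalski's sharpened nuclearity condition, from which uniqueness and relaxation were derived before, turns out to be equivalent to the condition of Buchholz and Porrmann. Both the uniqueness and the equivalence fail for $s\leq2$. We also obtain the optimal exponent in Buchholz's bound on the momentum transfer of local operators.
\end{abstract}

\section{Introduction}

In physical spacetime one expects that no second vacuum can be reached from a given one with finite energy, and that every excitation eventually disperses. Statements of this kind have been derived from additional hypotheses, such as asymptotic completeness \cite{AH}, an isolated mass shell \cite{BF} or a form of asymptotic abelianness in time \cite{BW}. Dybalski obtained both properties from a sharpened nuclearity condition $\Nn$ \cite{D1}, and later from a condition on coincidence measurements \cite{D3}. To our knowledge these two conditions have been verified only for free fields \cite{D1,D2,D3}.

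We show that in three or more space dimensions no additional hypothesis is needed. The additivity of energy which Condition $\Nn$ was designed to encode follows from locality and the spectrum condition.

Our framework is that of \cite{D1,Haag}. An isotonous, local net $\Oc\mapsto\A(\Oc)$ of von Neumann algebras on $\Hc$ is indexed by the open bounded regions of $\R^{s+1}$. The $C^*$-algebra $\A$ which it generates is irreducible. The net is covariant under a strongly continuous unitary representation of the proper orthochronous Poincar\'e group. The translations are $U(x)=e^{ix\cdot P}$, where $x\cdot P=x^0H-\vx\vec P$, and the spectrum of $P$ lies in the closed forward cone $\overline V_+$. There is a translation invariant unit vector $\Omega$, with vector state $\om_0$. Lorentz covariance will be used only in Theorem~\ref{relax}.

We write $A(x)=\alpha_xA=U(x)AU(x)^*$ and $\alpha_x^*\ph=\ph\circ\alpha_x$. The norm of the restriction of a functional to $\A(\Oc)$ is $\|\cdot\|_\Oc$. We set
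\[
|x|=|x^0|+|\vx|,\qquad \delta(x)=|\vx|-|x^0|,\qquad \Oc_r=\{x:|x|<r\}.
\]
For $\ux=(x_1,\dots,x_N)$ let $\delta(\ux)=\min_{i\neq j}\delta(x_i-x_j)$, with $\delta(\ux)=\infty$ if $N=1$. Weak limit points of $A(x)$ as $\delta(x)\to\infty$ commute with $\A$, so
\begin{equation}\label{cluster}
\lim_{\delta(x)\to\infty}\ph(A(x))=\om_0(A)
\end{equation}
for $A\in\A$ and every normal state $\ph$. In particular $\om_0$ is the only normal translation invariant state, and it is therefore Lorentz invariant.

Let $P_E$ be the spectral projection of $H$ for $[0,E]$, let $\T_E=P_EB(\Hc)_*P_E$, and let $\Tc_E=\{\ph\in\T_E:\ph(I)=0\}$. A subscript $1$ denotes the unit ball. For a double cone $\Oc$, the map $\Pi_E:\Tc_E\to\A(\Oc)^*$ is restriction. Following \cite{D1}, we define for maps on $\Tc_E$
\[
\|\Pi\|_{\ux}=\sup_{\ph\in\Tc_{E,1}}\Big(\sum_{k=1}^N\|\Pi(\alpha^*_{x_k}\ph)\|^2\Big)^{1/2},\qquad
\|\Pi\|_{p,\ux}=\inf\Big(\sum_n\|\Pi_n\|_{\ux}^p\Big)^{1/p}.
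\]
The infimum runs over all decompositions $\Pi=\sum_n\Pi_n$ into rank-one maps. The map is called $p$-nuclear if it is finite for $N=1$. The conditions of Buchholz and Porrmann \cite{BP} and of Dybalski \cite{D1} read as follows.
\begin{enumerate}
\item[] \textbf{Condition} $\Ns$. $\Pi_E$ is $p$-nuclear for all $0<p\leq1$, $E\geq0$ and $\Oc$.
\item[] \textbf{Condition} $\Nn$. In addition, $\limsup_{\delta(\ux)\to\infty}\|\Pi_E\|_{p,\ux}$ is bounded uniformly in $N$, for all such $p$, $E$ and $\Oc$.
\end{enumerate}
Our basic result assumes neither condition. Here and below $c_s$ denotes positive constants depending only on $s$.

\begin{theorem}\label{main}
Let $s\geq3$. For every normal state $\ph$, every $r>0$ and every configuration with $\delta(\ux)>0$,
\begin{equation}\label{additivity}
\sum_{k=1}^N\|\alpha_{x_k}^*\ph-\om_0\|_{\Oc_r}^2\leq c_s\,r\,\ph(H)\Big\{1+N\Big(\frac{r}{\delta(\ux)}\Big)^{s-2}\Big\}.
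\end{equation}
\end{theorem}

For $N=1$ this says $\|\ph-\om_0\|^2_{\Oc_r}\leq c_sr\ph(H)$. It resembles the Bekenstein-type bound on relative entropy in \cite{Longo}, but the state need not be localized.

In Sect.~2 we deduce from Theorem~\ref{main} the uniqueness of the accessible vacuum and the relaxation of all normal states. The theorem is proved in Sect.~3, together with the optimal bound on momentum transfer. In Sect.~4 we show that $\Ns$ implies $\Nn$ for $s\geq3$. Sect.~5 shows that uniqueness and this implication fail for $s=1,2$, and that relaxation fails for $s=1$. The proofs concerning these examples are completed in two appendices.

\section{Physical Consequences of Additivity of Energy}

We call a state on $\A$ \emph{accessible} if it is a weak* limit of normal states with bounded mean energy. This includes the states in the weak* closure of $\T_{E,1}$, which are those considered in \cite{D1,D3}. Indeed, if a net in $\T_{E,1}$ converges to a state, so do its hermitian parts. Their negative parts tend to zero in norm, because the values at $I$ tend to one.

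The first result removes Condition $\Nn$ from \cite[Theorem 2.2(b)]{D1}.

\begin{theorem}\label{unique}
Let $s\geq3$ and let $\om$ be accessible. Then
\[
\lim_{\delta(x)\to\infty}\|\alpha_x^*\om-\om_0\|_{\Oc}=0
\]
for every bounded $\Oc$. In particular, if $\om$ is invariant under one spacelike translation, then $\om=\om_0$.
\end{theorem}

\begin{proof}
Let $E$ bound the mean energies of the approximating states. Norms are weak* lower semicontinuous, so \eqref{additivity} holds for $\om$, with $E$ in place of $\ph(H)$.

Suppose that $\|\alpha_{x_n}^*\om-\om_0\|_{\Oc_r}\geq\eps>0$ along a sequence with $\delta(x_n)\to\infty$. We have $\delta(x_n-x_m)\geq\delta(x_n)-|x_m|$. Hence, for any $N$, we can select $N$ of these points for which the curly bracket in \eqref{additivity} is at most $2$. This gives $N\eps^2\leq2c_srE$ for all $N$, which is impossible. For the last statement take $x=na$, where $a$ is the spacelike translation.
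\end{proof}

Next we turn to relaxation. The use of small Lorentz transformations to produce spacelike separations is an idea of Buchholz, see \cite[Lemma 2.3]{D1}. Since \eqref{additivity} concerns norms, the compactness assumption made there is not needed. We also obtain convergence in norm on local algebras, and in all directions.

\begin{theorem}\label{relax}
Let $s\geq3$. For every normal state $\ph$ and every bounded $\Oc$,
\[
\lim_{|x|\to\infty}\|\alpha_x^*\ph-\om_0\|_\Oc=0 .
\]
In particular, for $A\in\A$ the operators $A(x)$ converge weakly to $\om_0(A)I$ as $x$ tends to timelike, lightlike or spacelike infinity.
\end{theorem}

\begin{proof}
States of finite mean energy are norm dense in the normal states, so we may assume $\ph(H)<\infty$. It suffices to consider $\Oc=\Oc_r$ and sequences with $|x_n|\to\infty$ and $x_n/|x_n|\to e$.

Fix $\eps>0$ and $N$. For Lorentz transformations $\Lambda$ near the identity we have $\|\ph\circ\alpha_\Lambda-\ph\|\leq\eps$ and $\Lambda\Oc_r\subset\Oc_{2r}$. Since $\alpha_\Lambda\alpha_x=\alpha_{\Lambda x}\alpha_\Lambda$ and $\om_0$ is Lorentz invariant,
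\begin{equation}\label{lorentz}
\|\alpha_x^*\ph-\om_0\|_{\Oc_r}\leq\eps+\|\alpha_{\Lambda x}^*\ph-\om_0\|_{\Oc_{2r}}.
\end{equation}
Choose $\Lambda_1,\dots,\Lambda_N$ of this kind such that the points $\Lambda_ke$ are mutually spacelike. Small rotations achieve this if $\vec e\neq0$, and small boosts if $\vec e=0$. Then $\delta(\Lambda_1x_n,\dots,\Lambda_Nx_n)\to\infty$. We apply \eqref{additivity} to this configuration and use in \eqref{lorentz} the $\Lambda_k$ which gives the smallest term. The result is
\[
\limsup_{n\to\infty}\|\alpha_{x_n}^*\ph-\om_0\|_{\Oc_r}\leq\eps+\big(2c_sr\ph(H)/N\big)^{1/2}.
\]
Now let $N\to\infty$ and $\eps\to0$.
\end{proof}

\section{Additivity of Energy from Locality and Positivity}

The idea of the proof is that a state which varies in a region allows one to extract energy by a unitary localized there. Such operations in spacelike separated regions are independent, and together they cannot extract more than the total energy. The first lemma is a double commutator estimate of the type familiar from the Bogoliubov inequality and the theory of passive states \cite{PW}.

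\begin{lemma}\label{double}
Let $K\geq0$ be self-adjoint, and let $X,Y$ be bounded self-adjoint operators with
\begin{equation}\label{derivative}
e^{itK}Xe^{-itK}-X=\int_0^td\tau\,e^{i\tau K}Ye^{-i\tau K},\qquad t\in\R.
\end{equation}
Then $\ph(Y)^2\leq2\|[X,Y]\|\,\ph(K)$ for every normal state with $\ph(K)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{derivative}, $X$ preserves the domain $D(K)$, and $i[K,X]=Y$ on it. Thus $X$ is bounded in the graph norm of $K$, and $e^{i\lambda X}$ preserves $D(K)$. Differentiating in $\lambda$, we find on this domain
\[
e^{-i\lambda X}Ke^{i\lambda X}=K+\int_0^\lambda d\mu\,e^{-i\mu X}Ye^{i\mu X}.
\]
The left side is positive, and the integrand differs from $Y$ by at most $|\mu|\,\|[X,Y]\|$ in norm. Hence
\[
0\leq\ph(K)+\lambda\ph(Y)+\tfrac12\lambda^2\|[X,Y]\|,\qquad\lambda\in\R,
\]
for vector states from $D(K)$. The inequality extends to the form domain of $K$ and then to mixtures. The claim says that the discriminant is not positive.
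\end{proof}

For any bounded $A=A^*$ and $y\in\overline V_+$, relation \eqref{derivative} holds with
\begin{equation}\label{pair}
K=y\cdot P,\qquad X=\int_0^1dt\,A(ty),\qquad Y=A(y)-A.
\end{equation}
No smoothness of $A$ is needed. For a single region the next estimate is a speed limit of Margolus--Levitin type \cite{ML}; see \cite{Nasr} for a version for observables. What matters for us is that it is additive.

\begin{proposition}\label{speed}
Let $s\geq1$ and $y\in\overline V_+$. Let $\Oc^1,\dots,\Oc^N$ be open bounded regions such that the tubes $\Oc^k+[0,1]y$ are mutually spacelike. Then every normal state satisfies
\[
\sum_{k=1}^N\|\alpha_y^*\ph-\ph\|^2_{\Oc^k}\leq8\,\ph(y\cdot P).
\]
\end{proposition}

\begin{proof}
Choose self-adjoint $A_k\in\A(\Oc^k)_1$ and define $X_k,Y_k$ by \eqref{pair}. Both are localized in the $k$-th tube. Put $\gamma_k=\ph(Y_k)$, $X=\sum\gamma_kX_k$ and $Y=\sum\gamma_kY_k$. By locality,
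\[
\|[X,Y]\|\leq\sum_k\gamma_k^2\,\|[X_k,Y_k]\|\leq4\sum_k\gamma_k^2.
\]
Since $\ph(Y)=\sum\gamma_k^2$, Lemma~\ref{double} gives $\sum\gamma_k^2\leq8\ph(y\cdot P)$. Now take the supremum over the $A_k$. Self-adjoint operators suffice because the functionals are hermitian.
\end{proof}

For the rest of the proof fix $r>0$ and a normal state with $\ph(H)<\infty$. Put $u(x)=\alpha_x^*\ph|_{\A(\Oc_r)}$.

\begin{lemma}\label{difference}
Let $s\geq1$ and $\delta(\ux)\geq3r$. Then for every $y\in\R^{s+1}$
\[
\Big(\sum_{k=1}^N\|u(x_k+y)-u(x_k)\|^2\Big)^{1/2}\leq\Big(2+\frac{3|y|}r\Big)\sqrt{8r\ph(H)}.
\]
\end{lemma}

\begin{proof}
Suppose first that $y\in\overline V_+$ and $|y|\leq r$. The tubes $\Oc_r+x_k+[0,1]y$ are then mutually spacelike, and $y\cdot P\leq rH$. By Proposition~\ref{speed}, the left side is at most $\sqrt{8r\ph(H)}$. Translating the whole configuration, we get the same bound if $-y\in\overline V_+$ and $|y|\leq r$.

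A general $y=(|\vy|,\vy)+(y^0-|\vy|,\vec0)$ is a sum of at most $2+3|y|/r$ vectors of these two kinds. The claim follows from the triangle inequality in $\ell^2$.
\end{proof}

This lemma bounds a Dirichlet energy of $u$. We recover $u-\om_0$ from it by dyadic averaging, as in the usual proofs of Sobolev inequalities. This is where the dimension enters. Let
\[
\Gamma_n=\big\{(0,3r\vec\jmath\,):\vec\jmath\in\{0,\dots,2^n-1\}^s\big\},\qquad u_n(x)=2^{-ns}\sum_{z\in\Gamma_n}u(x+z).
\]
Theorem~\ref{main} is the case $l=0$ of the following statement.

\begin{proposition}\label{averages}
Let $s\geq3$, $l\geq0$ and $\delta(\ux)>0$. Then
\[
\sum_{k=1}^N\|u_l(x_k)-\om_0\|_{\Oc_r}^2\leq c_s\,r\,\ph(H)\Big\{2^{-l(s-2)}+N\Big(\frac r{\delta(\ux)}\Big)^{s-2}\Big\}.
\]
\end{proposition}

\begin{proof}
Put $d_n^2=\sum_k\|u_{n+1}(x_k)-u_n(x_k)\|^2$. The difference $u_{n+1}(x)-u_n(x)$ is the average of $u(x+z+y)-u(x+z)$ over $z\in\Gamma_n$ and $y\in2^n\Gamma_1$. Here $|y|\leq3r\sqrt s\,2^n$.

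If $3r\sqrt s\,2^n\leq\delta(\ux)$, the configuration of all points $x_k+z$, $z\in\Gamma_n$, satisfies the assumption of Lemma~\ref{difference}. By convexity,
\[
d_n^2\leq\max_y\,2^{-ns}\sum_{k,z}\|u(x_k+z+y)-u(x_k+z)\|^2\leq c_s\,2^{-n(s-2)}\,r\ph(H).
\]
For the remaining $n$ we apply this estimate to each $x_k$ separately, and obtain the same bound multiplied by $N$.

By \eqref{cluster}, $u_n(x)\to\om_0$ in the weak* topology. Hence the square root of the sum to be estimated is at most $\sum_{n\geq l}d_n$. Summing the two geometric series gives the claim.
\end{proof}

This also measures the energy barrier between different vacua.

\begin{corollary}\label{barrier}
Let $s\geq3$, and let $\om$ be a state invariant under space translations. If a normal state $\ph$ agrees with $\om$ on $\A(\Oc_R)$, where $R\geq r$, then
\[
\ph(H)\geq c_s\,r^{-1}(R/r)^{s-2}\,\|\om-\om_0\|^2_{\Oc_r}.
\]
\end{corollary}

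\begin{proof}
Take the largest $l$ with $r+3r\sqrt s\,(2^l-1)\leq R$. Then $u_l(0)=\om$ on $\A(\Oc_r)$, and $2^{l+1}>R/(3r\sqrt s)$. Apply Proposition~\ref{averages} with $N=1$.
\end{proof}

Let $\ph(\widetilde A(\vp))$ denote the Fourier transform of $\vx\mapsto\ph(A(0,\vx))$. Buchholz \cite{Bu} proved that, away from $\vp=0$, it is square integrable with the weight $|\vp|^{s+1+\eps}$, uniformly in $\ph\in\T_{E,1}$. Herdegen's extension to weakly local operators \cite{He} has the same threshold. The weight $|\vp|^2$ was known for the massless free field, where it is optimal \cite{D2}. It is in fact universal.

\begin{theorem}\label{transfer}
Let $s\geq1$, $A\in\A(\Oc_r)$, and let $\ph$ be a normal state of finite mean energy. On $\R^s\setminus\{0\}$ the distribution $\ph(\widetilde A(\vp))$ is a function, and
\begin{equation}\label{weight}
\int d^sp\,\min(|\vp|^2,r^{-2})\,|\ph(\widetilde A(\vp))|^2\leq c_s\,r^{s-1}\ph(H)\|A\|^2.
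\end{equation}
Consequently $\int d^sp\,|\vp|^2|\ph(\widetilde A(\vp))|^2$ is bounded uniformly in $\ph\in\T_{E,1}$ and $A\in\A(\Oc_r)_1$.
\end{theorem}

\begin{proof}
Let $v(\vx)=\ph(A(0,\vx))$ and $|\vy|\leq r$. Apply Lemma~\ref{difference} to finite subsets of the lattice $\vx+3r\Z^s$, and integrate $\vx$ over a cell. This gives
\[
\int d^sx\,|v(\vx+\vy)-v(\vx)|^2\leq c_s\,r^{s+1}\ph(H)\|A\|^2.
\]
By Plancherel's theorem, the same bound holds for the squared $L^2$ norm of $(e^{i\vp\vy}-1)\tilde v$. The average of $|e^{i\vp\vy}-1|^2$ over $|\vy|\leq r$ is at least $c_s\min(r^2|\vp|^2,1)$, and \eqref{weight} follows.

Every $\ph\in\T_{E,1}$ is a combination of four states in $\T_E$ with coefficients of modulus at most one. For these states $\tilde v$ is supported in $|\vp|\leq2E$. This proves the last claim.
\end{proof}

The exponents in Corollary~\ref{barrier} and Theorem~\ref{transfer} cannot be improved in the massless free field with $s\geq3$. Let $h\in C_0^\infty(\R^s)$ be real and equal to one on the unit ball. The coherent state with Cauchy data $(h(\cdot/R),0)$ agrees with a shifted vacuum on $\Oc_R$, and its mean energy is proportional to $R^{s-2}$.

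The data $(R^{1-s/2}h(\cdot/R),0)$ give states whose mean energy is independent of $R$. Take $A=\sin\phi(F)$, where $\phi$ is the time-zero field and $\int F=1$. The corresponding functions $v_R$ satisfy $R^{s/2-1}v_R(R\,\cdot)\to ch$ in $L^2$, with $c>0$. Hence $\int_{|\vp|\leq1}d^sp\,|\vp|^\gamma|\tilde v_R|^2$ grows at least like $R^{2-\gamma}$ if $\gamma<2$.

\section{Equivalence of Conditions $\Ns$ and $\Nn$}

Theorem~\ref{main} bounds $\limsup\|\Pi_E\|_{\ux}$ uniformly in $N$. To treat the $p$-norms we need a bound which is small for observables that are small at bounded energy. We use the following variant of \cite[Lemma 2.2]{Bu} and \cite[Lemma 4.1]{D1}.

In this section, upper limits and the symbol $o(1)$ refer to $\delta(\ux)\to\infty$ at fixed $N$. Note that $\|[B(x),C]\|\to0$ as $\delta(x)\to\infty$, for all $B,C\in\A$.

\begin{lemma}\label{lowering}
Let $y\in\overline V_+$, and let $Q_\lambda$ be the spectral projection of $y\cdot P$ for $(-\infty,\lambda]$. Suppose that $B\in\A$ and $\kappa>0$ satisfy $BQ_\lambda=Q_{\lambda-\kappa}BQ_\lambda$ for all $\lambda$. Then for $M\geq0$
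\[
\limsup\Big\|Q_M\sum_{k=1}^N(B^*B)(x_k)\,Q_M\Big\|\leq(M/\kappa+1)\,\|B^*Q_M\|^2.
\]
\end{lemma}

\begin{proof}
Put $B_k=B(x_k)$, $Z=\sum B_k^*B_k$, $a_\lambda=\|Q_\lambda ZQ_\lambda\|$ and $b=\|B^*Q_M\|$. Let $\lambda\leq M$, let $\Psi\in Q_\lambda\Hc$ be a unit vector, and put $z=(\Psi|Z\Psi)$. Commuting operators with different indices, we obtain, uniformly in $\Psi$,
\[
z^2\leq\|Z\Psi\|^2\leq\sum_k\|B_k^*B_k\Psi\|^2+\sum_k(B_k\Psi|ZB_k\Psi)+o(1)\leq(b^2+a_{\lambda-\kappa})z+o(1).
\]
Thus $\limsup a_\lambda\leq b^2+\limsup a_{\lambda-\kappa}$. Since $a_\lambda=0$ for $\lambda<0$, iteration gives the claim.
\end{proof}

Fix $E\geq0$ and $r>0$. For $B\in\A$ define
\[
\tn{B}=\sup_N\,\limsup\,\sup_\ph\Big(\sum_{k=1}^N|\ph(B(x_k))|^2\Big)^{1/2}\in[0,\infty],
\]
where $\ph$ runs over the states in $\T_E$. This quantity is subadditive and invariant under translations and adjoints. It depends only on $P_EBP_E$.

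\begin{proposition}\label{interpolation}
Let $s\geq3$. There are $E'\geq E$ and $c$, depending only on $s,r,E$, such that
\[
\tn{A}\leq c\,\|A\|^{8/9}\,\|P_{E'}AP_{E'}\|^{1/9}
\]
for all $A\in\A(\Oc_r)$ with $\om_0(A)=0$.
\end{proposition}

\begin{proof}
Put $M=9rE+1$ and $E'=M/r$. It suffices to show that $\tn A\leq c\eps^{1/9}$ whenever $A=A^*$, $\|A\|\leq1$ and $\|P_{E'}AP_{E'}\|\leq\eps$, with $0<\eps\leq1$.

Let $A_l$ be the average of $A(z)$ over $z\in\Gamma_l$. Proposition~\ref{averages} gives $\tn{A_l}\leq c2^{-l/2}$. Put $y_0=(6r,\vec0)$, $y_i=(6r,3r\vec e_i)$ for $1\leq i\leq s$, and $D_i=A(y_i)-A$. The difference $A(0,3r\vec e_i)-A$ is a translate of $D_i-D_0$. By telescoping,
\begin{equation}\label{split}
\tn A\leq c\,2^{-l/2}+2s\,2^l\max_i\tn{D_i}.
\end{equation}

Fix $y=y_i$, $D=D_i$ and $K=y\cdot P$. Then $3rH\leq K\leq9rH$, so that $P_E\leq Q_{M-1}$ and $Q_{3M}\leq P_{E'}$. For a Schwartz function $g$ write $B[g]=\int dt\,g(t)B(ty)$ and $\hat g(k)=\int dt\,e^{ikt}g(t)$. The operator $B[g]$ changes $K$ by amounts in the support of $\hat g$.

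Choose a real even Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Put $\chi_\kappa(t)=\kappa\chi(\kappa t)$. For $0<\kappa\leq1$ let $\hat g$ be the part of $\hat\chi_M-\hat\chi_\kappa$ on the negative half-line. It is smooth and supported in $[-2M,-\kappa]$, and
\[
\chi_M=\chi_\kappa+g+\bar g,\qquad\|g\|_1\leq c(\|\hat g\|_2+\|\hat g'\|_2)\leq c\kappa^{-1/2}.
\]
Since $P_EDP_E=P_ED[\chi_M]P_E$, we get $\tn D\leq\tn{D[\chi_\kappa]}+2\tn{D[g]}$.

For the first term, put $C=\int_0^1dt\,A[\chi_\kappa](ty)$. Then $\|C\|\leq c$, and
\[
\|D[\chi_\kappa]\|\leq\|\chi_\kappa(\cdot-1)-\chi_\kappa\|_1\leq c\kappa.
\]
For real $\gamma_k$, the operators $X=\sum\gamma_kC(x_k)$ and $Y=\sum\gamma_kD[\chi_\kappa](x_k)$ satisfy \eqref{derivative}. Moreover $\|[X,Y]\|\leq(c\kappa+o(1))\sum\gamma_k^2$, uniformly in the $\gamma_k$. Lemma~\ref{double}, with $\gamma_k=\ph(D[\chi_\kappa](x_k))$, gives $\tn{D[\chi_\kappa]}\leq c\kappa^{1/2}$.

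For the second term, $B=D[g]$ satisfies the assumption of Lemma~\ref{lowering}, and
\[
\|B^*Q_M\|=\|Q_{3M}B^*Q_M\|\leq2\eps\|g\|_1\leq c\eps\kappa^{-1/2}.
\]
Since $|\ph(B(x))|^2\leq\ph((B^*B)(x))$, that lemma gives $\tn B\leq c\eps/\kappa$.

With $\kappa=\eps^{2/3}$ we obtain $\tn D\leq c\eps^{1/3}$. It remains to choose $l$ in \eqref{split} with $2^l\leq\eps^{-2/9}<2^{l+1}$.
\end{proof}

\begin{theorem}\label{equivalence}
For $s\geq3$, Conditions $\Ns$ and $\Nn$ are equivalent.
\end{theorem}

\begin{proof}
Assume $\Ns$. Fix $p$, $E$ and $\Oc\subset\Oc_r$, and choose $b>9(1+1/p)$. Below, $C$ denotes constants independent of $n$ and $N$.

The map $\Pi_{E'}$ is $(b+1)^{-1}$-nuclear. After reordering, it has a decomposition $\sum_{j\geq1}\tau_jS_j$ with $\tau_j\in\A(\Oc)^*_1$ and functionals $S_j$ on $\Tc_{E'}$ satisfying $\|S_j\|\leq Cj^{-b-1}$. Let $V_n\subset\A(\Oc)$ be the common kernel of $\om_0$ and of the $\tau_j$ with $j<2^n$. Its codimension is at most $2^n$.

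For $A\in V_n$ and $\psi\in\T_{E',1}$ we have $\psi(A)=(\psi-\psi(I)\om_0)(A)$. Therefore, using Proposition~\ref{interpolation} for the second bound,
\begin{equation}\label{small}
\|P_{E'}AP_{E'}\|\leq C2^{-nb}\|A\|,\qquad\tn A\leq C2^{-nb/9}\|A\|,\qquad A\in V_n.
\end{equation}

Recall Auerbach's lemma: a finite-dimensional normed space has a basis of unit vectors whose dual basis also consists of unit vectors. Lifting such a basis of $\A(\Oc)/V_n$, we get a projection $F_n$ on $\A(\Oc)$ with kernel $V_n$ and $\|F_n\|\leq2^{n+1}$. We take $F_0=\om_0(\cdot)I$.

The operator $F_{n+1}-F_n$ has range in $V_n$, vanishes on $V_{n+1}$, and has norm at most $2^{n+3}$. Auerbach's lemma, applied to its range, gives
\[
F_{n+1}-F_n=\sum_{i\leq2^{n+1}}\sigma_{n,i}(\cdot)A_{n,i},\qquad A_{n,i}\in V_n,\quad\|A_{n,i}\|\leq1,\quad\|\sigma_{n,i}\|\leq2^{n+3}.
\]
For $\ph\in\Tc_{E,1}$ we have $\ph\circ F_0=0$, and $\|\ph\circ(1-F_n)\|\leq C2^{n(1-b)}\to0$ by \eqref{small}. Hence $\Pi_E=\sum_{n,i}\Pi_{n,i}$, where $\Pi_{n,i}(\ph)=\ph(A_{n,i})\sigma_{n,i}$.

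By \eqref{small} and the decomposition of $\ph$ into four states,
\[
\|\Pi_{n,i}\|_{\ux}\leq C\sqrt N\,2^{n(1-b)},\qquad\limsup\|\Pi_{n,i}\|_{\ux}\leq C\,2^{n(1-b/9)}.
\]
The first bound is independent of $\ux$, and its $p$-th power is summable over $n,i$. We may therefore take the upper limit under the sum:
\[
\limsup\|\Pi_E\|^p_{p,\ux}\leq C\sum_{n\geq0}2^{n+1}2^{np(1-b/9)}<\infty.
\]
The right side does not depend on $N$, so $\Nn$ holds. The converse is the case $N=1$.
\end{proof}

In particular, the polynomial bound on $\eps$-contents in \cite[Theorem 2.1]{D1} holds in every theory with $s\geq3$ which satisfies $\Ns$.

\section{Conditions $\Ns$ and $\Nn$ in Low Dimensions}

It is remarked in \cite{D1} that $\Ns$ does not imply $\Nn$. We now show that this is true for $s\leq2$, so that Theorems~\ref{unique} and~\ref{equivalence} hold in the largest possible range of dimensions.

For $s=2$, the massless free field is known to have energy-connected vacua, but it also violates $\Ns$; see \cite{BW,BP} and the discussion in \cite{D2}. We restore nuclearity by making the field periodic.

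Let $\Hc$ be the Fock space over $\mathfrak h=L^2(\R^2,d^2p)$, with one-particle energy $|\vp|$, and let $W(f)=e^{i(a^*(f)+a(f))}$. For real $h\in C_0^\infty(\R^3)$ put
\begin{equation}\label{data}
f_h(\vp)=\frac{|\vp|^{-1/2}}{2\pi}\int d^3x\,e^{i|\vp|x^0-i\vp\vx}h(x)=|\vp|^{-1/2}\tilde F(\vp)+i|\vp|^{1/2}\tilde G(\vp).
\end{equation}
Here $F,G\in C_0^\infty(\R^2)$ are real. They are supported in the ball of radius $r$ if $h$ is supported in $\Oc_r$. Put $q(f_h)=\int F=\int h$, and define
\begin{equation}\label{periodic}
\A(\Oc)=\{W(f_h):\operatorname{supp}h\subset\Oc,\ q(f_h)\in\Z\}''.
\end{equation}
This is a local, Poincar\'e covariant net. To a region $\Oc\subset\R^{1+1}$ we assign the algebra $\A(\Oc\times(-1,1))$. This gives such a net for $s=1$, with the same Hamiltonian.

Both nets are irreducible. Indeed, a vector which is real-orthogonal to $f_{\partial_0h}$ for all $h$ supported in the slab $|x^2|<1$ defines a solution of the wave equation vanishing on the slab. By Holmgren's theorem the solution vanishes everywhere, and so the vector is zero.

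\begin{theorem}\label{low}
For $s=1$ and $s=2$, the nets just defined have the following properties.
\begin{enumerate}
\item[(a)] They satisfy Condition $\Ns$.
\item[(b)] There is a vacuum state $\om\neq\om_0$ which lies in the weak* closure of $\T_{E,1}$ for every $E>0$.
\item[(c)] They violate Condition $\Nn$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is proved for $s=2$ in Appendix~A. It follows for $s=1$ by restriction.

In two dimensions there are real $w_n\in C_0^\infty(\R^2)$, equal to one on the ball of radius $n$, with $\int|\nabla w_n|^2\to0$. Put $\Psi_n=W(-\frac{i\pi}2|\vp|^{1/2}\tilde w_n)\Omega$. The mean energy of $\Psi_n$ is $\frac{\pi^2}4\int|\nabla w_n|^2$, which tends to zero. For $h$ supported in $\Oc_n$,
\[
(\Psi_n|W(f_h)\Psi_n)=e^{i\pi q(f_h)}\om_0(W(f_h)).
\]
Hence these states converge to a state $\om$. It is the composition of $\om_0$ with the shift automorphism $W(f)\mapsto e^{i\pi q(f)}W(f)$, which commutes with the Poincar\'e group. So $\om$ is a vacuum, and it differs from $\om_0$ on every local algebra. Since $\|(1-P_E)\Psi_n\|\to0$, the vectors $P_E\Psi_n$ give the same limit. This proves (b).

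By (b), $\frac12(\om-\om_0)$ is a weak* limit of elements of $\Tc_{E,1}$. For every $\ux$ and $p\leq1$ it follows that
\[
\|\Pi_E\|_{p,\ux}\geq\|\Pi_E\|_{\ux}\geq\tfrac12\sqrt N\,\|\om-\om_0\|_\Oc .
\]
This proves (c).
\end{proof}

In one space dimension relaxation can fail as well, because two receding kinks leave another vacuum between them. Appendix~B makes this familiar picture precise, using the disorder operators of \cite{Mu1,Mu2}.

\begin{theorem}\label{kinks}
For $s=1$ there is a theory with a mass gap, a state $\ph\in\T_E$ for some $E$, and a local operator $D$ such that
\[
\lim_{t\to\infty}\ph(D(t,0))=-\om_0(D)\neq0 .
\]
\end{theorem}

\section{Conclusion and Outlook}

In $s\geq3$ space dimensions, the uniqueness of the accessible vacuum and the relaxation of normal states are consequences of the basic postulates. The quantitative part of Condition $\Nn$ is a restriction beyond $\Ns$ precisely when $s\leq2$.

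Theorem~\ref{transfer} also bears on the spectral theory of space translations in \cite{D4}, where a singular part at zero momentum was excluded only under further assumptions. Let $s\geq3$ and $\ph\in\T_E$, and let $A$ be local with $\om_0(A)=0$. By the Cauchy--Schwarz inequality, $\ph(\widetilde A(\vp))$ agrees away from zero with an integrable function. The remainder is the Fourier transform of a polynomial. This polynomial vanishes at infinity, by \eqref{cluster} and the Riemann--Lebesgue lemma, so it is zero. Thus $\ph(\widetilde A(\vp))$ is an integrable function on all of $\R^s$.

We have not decided whether relaxation holds for $s=2$, nor whether a mass gap restores uniqueness in that dimension. We also do not know whether a mass gap allows one to drop the weight $|\vp|^2$ in Theorem~\ref{transfer} when $s\geq2$, as it does in the massive free field \cite{D1}.

\appendix

\section{Proof of Theorem \ref{low}(a)}

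We adapt the normal ordered expansions of \cite{BP,Bos,D1}. The infrared singular mode will be kept inside a unitary operator. Fix $r$, $E$ and $0<p\leq1$. Let $\mathcal L$ be the real space of all $f_h$ with $\operatorname{supp}h\subset\Oc_r$.

\emph{One-particle expansion.} In the notation of \eqref{data},
\[
\|f\|^2=\||\vp|^{-1/2}\tilde F\|^2+\||\vp|^{1/2}\tilde G\|^2 .
\]
Choose $\zeta\in C_0^\infty(\R^2)$ equal to one on the ball of radius $r$. Since $|\vp|^{-1}$ is locally integrable, $\||\vp|^{\pm1/2}\widetilde{\vx^{\,\nu}\zeta}\|\leq C^{|\nu|+1}$ for all multi-indices $\nu$. Hence the moments $\int\vx^{\,\nu}F$ and $\int\vx^{\,\nu}G$ are real-linear functionals on $\mathcal L$ of norm at most $C^{|\nu|+1}$. In particular $q(f)=\operatorname{Re}\langle b_0|f\rangle$ for some $b_0\in\mathfrak h$.

Let $g=(2\pi)^{-1}|\vp|^{-1/2}1_{|\vp|\leq\kappa}$, with $\kappa>0$ so small that $\|g\|^2\leq\beta:=(4\|b_0\|^2)^{-1}$. Then
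\[
|\vp|^{-1/2}(f-q(f)g)=|\vp|^{-1}\big(\tilde F-\tilde F(0)1_{|\vp|\leq\kappa}\big)+i\tilde G.
\]
We expand $\tilde F$ and $\tilde G$ in Taylor series at zero. On $|\vp|\leq E$ all terms are square integrable, and the term with multi-index $\nu$ has norm at most $C^{|\nu|+1}\|f\|/\nu!$, for a new constant $C$. Thus
\begin{equation}\label{taylor}
1_{|\vp|\leq E}\,|\vp|^{-1/2}(f-q(f)g)=\sum_{j\geq1}\ell_j(f)\,v_j,\qquad\sum_j\|v_j\|^p<\infty,
\end{equation}
where $\ell_j(f)=\operatorname{Re}\langle b_j|f\rangle$ and $\|b_j\|\leq1$. The annihilators $a_j=a(|\vp|^{1/2}v_j)$ preserve $P_E\Hc$. They obey the standard energy bound $\|a_jP_E\|\leq\sqrt E\,\|v_j\|$.

\emph{Expansion of Weyl operators.} Let $q(f)=n\in\Z$ and $k=f-ng$. As forms on finite particle vectors,
\[
W(f)=e^{-\|f\|^2/2}\,e^{n^2\|g\|^2/2}\,e^{ia^*(k)}W(ng)e^{ia(k)}.
\]
For a finite sequence $J=(j_1,\dots,j_m)$ of positive integers, put $|J|=m$ and $a_J=a_{j_1}\cdots a_{j_m}$. Let $JJ'$ denote concatenation. By \eqref{taylor},
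\begin{equation}\label{expansion}
P_EW(f)P_E=\sum_{n\in\Z}\sum_{J,J'}\tau_{n,JJ'}(W(f))\,T_{n,J,J'},
\end{equation}
where
\begin{align}
T_{n,J,J'}&=\frac{i^{|J|+|J'|}}{|J|!\,|J'|!}\,e^{n^2\|g\|^2/2}(a_JP_E)^*W(ng)\,a_{J'}P_E,\nonumber\\
\tau_{n,J}(W(f))&=\delta_{n,q(f)}\,e^{-\|f\|^2/2}\,\ell_{j_1}(f)\cdots\ell_{j_m}(f).\label{tau}
\end{align}

\emph{The functionals.} We show that \eqref{tau} is the value of a normal functional, and estimate its norm. For $z\in\mathbb C^{m+1}$ and $j_0=0$, put $\xi=\frac12\sum_{i=0}^m\bar z_ib_{j_i}$ and $\eta=\frac12\sum_{i=0}^mz_ib_{j_i}$. The normal functionals
\[
\sigma_z(A)=e^{-\langle\xi|\eta\rangle}\big(e^{a^*(\xi)}\Omega\big|Ae^{a^*(\eta)}\Omega\big)
\]
depend holomorphically on $z$. They satisfy
\begin{align*}
\sigma_z(W(f))&=e^{-\|f\|^2/2}\exp\Big(iz_0q(f)+i\sum_{i=1}^mz_i\ell_{j_i}(f)\Big),\\
\|\sigma_z\|&\leq e^{\|\xi-\eta\|^2/2}\leq\exp\Big(\|b_0\|^2(\operatorname{Im}z_0)^2+\Big(\sum_{i=1}^m|z_i|\Big)^2\Big).
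\end{align*}
Define
\[
\tau_{n,J}=\frac{(-i)^m}{2\pi}\int dz_0\,e^{-inz_0}\,\partial_{z_1}\cdots\partial_{z_m}\sigma_z\big|_{z_1=\dots=z_m=0},
\]
where $z_0$ runs over the segment $[0,2\pi]-2i\beta n$. This functional satisfies \eqref{tau} whenever $q(f)\in\Z$. Cauchy's estimate on the circles $|z_i|=m^{-1/2}$ gives, with $0^0=1$,
\[
\|\tau_{n,J}\|\leq e^{-\beta n^2}e^m\,m^{m/2}.
\]

\emph{Summation.} With $m=|J|+|J'|$ we have $(|J|!\,|J'|!)^{-1}\leq2^m/m!$. Therefore
\[
\sum_{n,J,J'}\|\tau_{n,JJ'}\|^p\|T_{n,J,J'}\|^p\leq\sum_{n\in\Z}e^{-p\beta n^2/2}\sum_{m\geq0}(m+1)\Big(\frac{(2e\sqrt E)^mm^{m/2}}{m!}\Big)^p\Big(\sum_j\|v_j\|^p\Big)^m,
\]
which is finite. In particular both sides of \eqref{expansion} are $\sigma$-weakly continuous in the observable. The Weyl operators in \eqref{periodic} span a $\sigma$-weakly dense $*$-subalgebra of $\A(\Oc_r)$, so \eqref{expansion} extends to all of $\A(\Oc_r)$. Hence
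\[
\Pi_E(\ph)=\sum_{n,J,J'}\ph(T_{n,J,J'})\,\tau_{n,JJ'}
\]
is a $p$-nuclear decomposition. \qed

\section{Proof of Theorem \ref{kinks}}

Let $\Rc(W)$ be the wedge algebras of the massive scalar free field for $s=1$, acting on its Fock space $\mathcal F$. Let $V$ be the parity of the particle number. For a double cone $\Oc$, let $W_L$ and $W_R$ be the two components of its causal complement.

We use the Reeh--Schlieder property, wedge duality $\Rc(W')=\Rc(W)'$, and the split property for wedges \cite{Mu2,BL}. The last of these provides a unitary $Y:\mathcal F\to\mathcal F\otimes\mathcal F$ with $YABY^*=A\otimes B$ for $A\in\Rc(W_L)$ and $B\in\Rc(W_R)$.

Let $\Hc$ be the even subspace of $\mathcal F$. Define $\A(\Oc)$ as the intersection of the even parts of $\Rc(W_L')$ and $\Rc(W_R')$, both restricted to $\Hc$. Algebras of other regions are generated by those of the double cones they contain. This net is local, because spacelike double cones lie in opposite wedges. It is covariant and has a mass gap. It is irreducible, because it contains the even local operators of the free field.

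Consider the operators $D$ on $\mathcal F$ which satisfy
\begin{equation}\label{disorder}
DA=VAV\,D\quad(A\in\Rc(W_L)),\qquad DB=BD\quad(B\in\Rc(W_R)).
\end{equation}
They include $Y^*(V\otimes1)YC$ for every free field operator $C$ localized in $\Oc$. By the Reeh--Schlieder property, one of them has $\om_0(D)\neq0$. Replacing it by $\frac12(D+VDV)$, we may assume that it is even. Then $D\in\Rc(W_R')$ and $VD\in\Rc(W_L')$. These operators agree on $\Hc$, so $D|_\Hc\in\A(\Oc)$.

Let $f_\pm$ be normalized, smooth one-particle wave functions with compact supports in $\pm p>0$. Put $\Phi(f)=a^*(f)+a(f)$. Then $\Psi=\Phi(f_-)\Phi(f_+)\Omega$ is a unit vector in $\Hc$ of bounded energy.

By non-stationary phase, the Cauchy data of $e^{-itH}f_+$ and $e^{-itH}f_-$ concentrate in the bases of $W_R$ and $W_L$, respectively, as $t\to\infty$. After cutting them off, we can thus approximate these vectors in norm by vectors whose fields are affiliated with $\Rc(W_R)$ and $\Rc(W_L)$. By \eqref{disorder}, $D$ commutes with the first field and anticommutes with the second. Hence
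\[
(e^{-itH}\Psi|De^{-itH}\Psi)=-\big(e^{-itH}\Phi(f_+)\Phi(f_-)\Psi\,\big|\,D\Omega\big)+o(1).
\]
The spectrum of $H$ on $\Omega^\perp$ is absolutely continuous, and $(\Omega|\Phi(f_+)\Phi(f_-)\Psi)=1$. The right side therefore converges to $-\om_0(D)$. \qed

\end{document}
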